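# KONTSEVICH-TYPE RECURSIONS FOR CURVES ON HIRZEBRUCH AND TORIC SURFACES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the enumeration of curves on a smooth projective toric surface $S$, which need not be del Pezzo.

Here is the problem. Given a nonzero divisor class $D$ and an integer $g\ge 0$, put
$$r_g(D)=-(K_S\cdot D)+g-1 .$$
When $r_g(D)\geq 1$, let $N^g(D)$ be the number of irreducible curves of geometric genus $g$ in $|D|$ through $r_g(D)$ general points. We write $N(D)=N^0(D)$. On the plane, Kontsevich's formula [KM] computes $N(D)$ from the same numbers for smaller classes. We ask whether there is such a formula on $S$.

Caporaso and Harris [CH1] found one on $\mathbb F_2$. On $\mathbb F_n$ with $n\ge3$ they computed $N(2C)$, but their formula for a general class is not a complete recursion, since it calls on counts of curves tangent to the negative section $E$. In [CH2] they completed the case $n=3$ by computing those counts as well.

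The numbers $N^g(D)$ have since been computed by Vakil [V] on all $\mathbb F_n$, and by Mikhalkin [M] on all toric surfaces. Vakil also reports a genus zero recursion on $\mathbb F_n$, due to Coventry, which extends [CH2]. Formulas comparing $\mathbb F_n$ with $\mathbb F_{n+2}$ appear in [AB], [BM] and [Co], and tropical cross-ratio formulas in [FM] and [E]. To our knowledge, the recursions available for $n\geq 3$ all pass through counts with tangency conditions.

We prove that these conditions can be eliminated, on every smooth projective toric surface and in every genus: the numbers $N^g(D)$ by themselves satisfy a recursion of bounded degree with polynomial coefficients. For rational curves on $\mathbb F_3$ we write down an equation giving such a recursion. For all $n\ge 3$ we also give an explicit, complete, quadratic recursion on $\mathbb F_n$, with one auxiliary index taking $n+2$ values.

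### 1.1. The general strategy: passing to a Fano orbifold

The trouble on $\mathbb F_n$ comes from degenerate curves containing $E$. We avoid it by compactifying the torus of $S$ differently, as a Fano orbifold $\mathcal X$. A dimension count shows that the $N^g(D)$, for all $g$ and $D$ at once, are Gromov–Witten invariants of this one orbifold. For $\mathbb F_n$ we can take $\mathcal X=\mathbb P(1,1,n)$.

The use of root stacks to count curves goes back to Cadman and Chen [CC]. In comparison theorems such as [ACW], the order of the root is taken large depending on the curve class. For us it is essential that $\mathcal X$ does not depend on $D$, because this confines the problem to a quantum cohomology ring of finite rank.

The explicit recursion then follows by the reconstruction argument of Kontsevich and Manin (see [R] for stacks). The general one combines Dubrovin's reduction of the semisimple associativity equations to ordinary differential equations [D], the Givental–Teleman theorem [T], and an argument of Hurwitz [H].

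### 1.2. A sample calculation

Consider the series $|2C|$ on $\mathbb F_3$, for which $r_0=7$. Formula (1) below fills in the following table from its first row and first column.

| $k$ | $W_0(0,k)$ | $W_1(0,k)$ | $W_2(0,k)$ | $W_3(0,k)$ | $W_4(0,k)$ |
|---|---|---|---|---|---|
| 1 | 1 | 1 | 1 | 1 | 1 |
| 2 | 0 | 2 | 3 | 2 | 0 |
| 3 | 0 | 9 | 9 | 0 | 0 |
| 4 | 0 | 27 | 0 | 0 | 0 |
| 5 | 0 | 0 | 27 | 27 | 27 |
| 6 | 0 | 108 | 351 | 351 | 108 |

The next row begins $0,\ 1755,\ 5589$. Formula (2) gives $N(2C)=5589/3^4=69$, the value found in [CH1].

### 1.3. Notation and terminology

We work over $\mathbb C$. The torus of $S$ is $T$, its boundary curves are $E_1,\dots,E_l$, and $v_1,\dots,v_l\in\mathbb Z^2$ are the corresponding primitive vectors. We put
$$\kappa(D)=-(K_S\cdot D)=\sum_i (D\cdot E_i).$$
If $N^g(D)\neq0$ then $D$ is nef. We write $D'\prec D$ if $\kappa(D')<\kappa(D)$, breaking ties by the lexicographic order of the numbers $(D\cdot E_i)$. This total order is compatible with addition, and each nef class has finitely many nef predecessors.

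On $\mathbb F_n$, the fiber class is $F$ and $C=E+nF$. Thus $D=aC+bF$ has
$$(D\cdot E)=b,\qquad (D\cdot C)=an+b,\qquad r_0(D)=(n+2)a+2b-1.$$

Orbifold Gromov–Witten invariants $\langle\cdots\rangle_{g,\beta}$ are those of [AGV]. The class of a point of $T$ is $P$. Degrees of cohomology classes are complex degrees.

### 1.4. Summary of results

Fix $n\ge3$, and let the index $i$ run through $\mathbb Z/(n+2)$. Define $\lambda_1=n$, and $\lambda_{-j}=2j$ for $0\le j\le n$. For a nonzero pair $m=(b,k)$ of nonnegative integers, set
$$i\oplus m=i+1+k-2b,\qquad d_i(m)=\frac{n(k+1)-(n-2)b+\lambda_i-\lambda_{i\oplus m}}{n+2}.$$

**Recursion for $\mathbb F_n$** (Theorem 3.1). *Put $W_i(1,0)=W_i(0,1)=1$ for all $i$. For $b+k\ge2$ put $W_0(m)=0$ and*
$$
W_{i+1}(m)=W_i(m)+\sum_{m'+m''=m}\binom b{b'}\binom k{k'}\frac{(b'+k')\,d_{i\oplus m'}(m'')-(b''+k'')\,d_i(m')}{b+k}\,W_i(m')\,W_{i\oplus m'}(m''),\tag{1}
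$$
*where $m'=(b',k')$ and $m''=(b'',k'')$ are nonzero. Then for $D=aC+bF$ with $a\ge1$ and $b\ge0$,*
$$N(D)=\frac{W_2\bigl(b,\,r_0(D)-2\bigr)}{b!\;n^{an+2b-2}}.\tag{2}$$

**An equation for $\mathbb F_3$** (Theorem 3.2). *The generating function of the $N(D)$ on $\mathbb F_3$ satisfies the explicit differential equation (8). It involves no other counts, and it determines all $N(D)$ from $N(F)=1$.*

For the last result, put $\nu(D)=N^g(D)/(r_g(D)-3)!$, with $\nu(D)=0$ if $D=0$ or $r_g(D)<3$.

**Recursion for any toric surface and any genus** (Theorem 3.4). *For every $S$ and $g$ there are a nef class $B$, an integer $J$, and polynomials $p\neq0,\ p_2,\dots,p_J$ over $\mathbb Q$ such that*
$$
p\bigl(\kappa(D)\bigr)\,\nu(D)=\sum_{j=2}^J\ \sum_{\substack{D_1+\dots+D_j=D+B\\ D_1,\dots,D_j\prec D}}p_j\bigl(\kappa(D_1),\dots,\kappa(D_j)\bigr)\,\nu(D_1)\cdots\nu(D_j)\tag{3}
$$
*for all nef $D$ with $\kappa(D)>\kappa(B)$.*

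Since $p$ has finitely many roots, (3) determines all the $N^g(D)$ from finitely many of them. The polynomials in (3) come from an elimination, and we have no closed expression for them in general. Rational surfaces that are not toric are not treated here.

## 2. Degenerations of curves on toric orbifolds

### 2.1. The set-up

A complete toric orbifold surface $\mathcal X\supset T$ is given by a complete fan and a lattice vector $\rho_i$ on each ray [BCS]. Let $\mathcal D_i=\{z_i=0\}$ be its boundary divisors, so that $-K_{\mathcal X}=\sum\mathcal D_i$.

For $w\in\mathbb Z^2$, write $w=\sum w^i\rho_i$ with rational $w^i\ge0$, using only the rays of the smallest cone containing $w$. Put $|w|=\sum w^i$. The twisted sectors correspond to the $v\ne0$ with all $v^i<1$. Such a sector has age $|v|$, and we denote its fundamental class by $\mathbf 1_v$. At a marking of type $v$, the pullback of $\mathcal O(\mathcal D_i)$ has age $v^i$.

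We use two Fano orbifolds.

**Model A.** Let $S=\mathbb F_n$ with $n\ge3$, and
$$v_1=(1,0),\quad v_2=(-1,n),\quad v_3=(0,-1),\quad v_4=(0,1),$$
so that $E_4=E$. Take $\rho_i=v_i$ for $i\le3$ and omit the fourth ray. Then $\mathcal X=\mathbb P(1,1,n)$, with one orbifold point $o$. The vector $v_4=(\rho_1+\rho_2)/n$ gives a class $x=\mathbf 1_{v_4}$ of age $2/n$. We index a curve class $\beta$ by the integer $d=(\mathcal D_3\cdot\beta)$. Then $-(K_{\mathcal X}\cdot\beta)=(n+2)d/n$.

**Model B.** Let $S$ be arbitrary. Choose an ample divisor $A=\sum a_iE_i$ with positive integer coefficients. Let $R$ be a common multiple of the $a_i$, so large that the integers $R_i=R/a_i$ satisfy
$$R_i>1+\max_j a_j\cdot\max(1,|E_i^2|).\tag{4}$$
Take $\rho_i=R_iv_i$. Then $\mathcal X$ is the root stack of $S$ with order $R_i$ along $E_i$, and $-K_{\mathcal X}=A/R$. Each $v_i$ gives a twisted sector of age $1/R_i<1/2$.

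In either model, consider twisted stable maps $f:\mathcal C\to\mathcal X$ of genus $g$ and class $\beta\ne0$. They have $r\ge1$ untwisted markings, and some twisted markings whose types are among the $v_i$. An invariant with $r$ insertions of $P$, and fundamental classes at the twisted markings, vanishes unless
$$r=-(K_{\mathcal X}\cdot\beta)+g-1+\sum_{v}(1-|v|),\tag{5}$$
the sum being over the twisted markings. We assume (5). We fix general points $P_1,\dots,P_r\in T$, and study the maps $f$ that send the untwisted markings to these points.

A *cluster* of $f$ is a connected component $Z$ of $f^{-1}(\mathcal X\setminus T)$. It is a point or a subcurve, and we put $\beta_Z=f_*[Z]$, which is zero in the first case.

Let $C_j$ be the normalized coarse curves of the noncontracted components meeting $f^{-1}(T)$. A *leg* is a point of some $C_j$ that is not mapped into $T$. Each leg lies on one cluster, and each cluster has at least one leg. The orders of the two coordinates of $T$ at a leg form a nonzero vector $w\in\mathbb Z^2$, its *type*. There $z_i$ vanishes to order $w^i$, measured in a coordinate of the coarse curve.

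### 2.2. The dimension count

The first lemma is standard (compare [CH1], [V]). A *puncture* of a curve in $T$ is a point of its smooth projective model that is not mapped into $T$.

**Lemma 2.1.** *An irreducible family of distinct irreducible curves in $T$, of geometric genus $\gamma$ with $p$ punctures, has dimension at most $\gamma-1+p$. If equality holds, the normalization of a general member is immersed in $T$.*

*Proof.* Near a general member, we may assume that the base is smooth, that the curves are normalized simultaneously, and that the punctures are sections. Pull back a nonzero invariant 2-form of $T$ to the total space. It has logarithmic poles along the sections.

Contract this form with local lifts of a tangent vector $\xi$ to the base, chosen tangent to the sections, and restrict to the fiber. The result is a section of $\omega(\text{punctures})$, independent of the lifts. It is nonzero for $\xi\neq0$, since $\xi$ moves the image curve to first order. It vanishes wherever the map to $T$ has zero differential.

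We have $p\ge2$, because some coordinate is nonconstant on the curve. So $\omega(\text{punctures})$ has $\gamma-1+p$ independent sections and no base point. Both assertions follow. $\square$

For a cluster $Z$, let $w$ run over the types of its legs and $v$ over the types of its markings. Define
$$k^i(Z)=(\mathcal D_i\cdot\beta_Z)+\sum_w w^i-\sum_v v^i,$$
$$\iota(Z)=-(K_{\mathcal X}\cdot\beta_Z)+\sum_w|w|+\sum_v(1-|v|).$$
Thus $\iota(Z)$ is the sum of the $k^i(Z)$ and the number of markings on $Z$.

**Lemma 2.2.** *The $k^i(Z)$ are integers, and $\sum_i k^i(Z)\rho_i=\sum w-\sum v$. The $\iota(Z)$ are positive integers with sum $r-g+1$.*

*Proof.* Consider the line bundle $f^*\mathcal O(\mathcal D_i)$. Its age at a marking is $v^i$, and its age at a leg is $w^i$ modulo $\mathbb Z$. Its ages on the two branches of a node add up to an integer. On each normalized component, its degree is congruent modulo $\mathbb Z$ to the sum of its ages. Adding these congruences over the components of $Z$ gives $k^i(Z)\in\mathbb Z$. If $Z$ is a point, the statements about ages give this directly.

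The second assertion follows from $\sum_i(\mathcal D_i\cdot\beta_Z)\rho_i=0$. The integer $\iota(Z)$ is positive because $-K_{\mathcal X}$ is ample, $Z$ has a leg, and all $|v|<1$.

Finally, $-(K_{\mathcal X}\cdot\beta)$ is the sum over all clusters of $-(K_{\mathcal X}\cdot\beta_Z)+\sum|w|$. So (5) gives $\sum\iota(Z)=r-g+1$. $\square$

Call $f$ *simple* if every cluster $Z$ has $\beta_Z=0$, at most one marking, and exactly one leg, whose type is one of the $v_i$.

**Proposition 2.3.**

1. *The map $f$ has exactly $r-g+1$ clusters, and $\iota(Z)=1$ for each of them.*
2. *If $f$ is simple, then $\mathcal C$ is smooth, and its coarse curve is the normalization of one of the curves counted by $N^g(D)$. Here $(D\cdot E_i)$ is the number of legs of type $v_i$. Conversely, every curve counted by $N^g(D)$ comes from a simple map, unique up to labelling the twisted markings.*
3. *Each simple map contributes $1$ to the Gromov–Witten invariant.*

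*Proof.* (1) Let $c$ be the number of clusters. Say $C_j$ has genus $g_j$ and $p_j$ legs, and its image has geometric genus $\gamma_j\le g_j$ and $p'_j\le p_j$ punctures. We claim that
$$r\le\sum_j(\gamma_j-1+p'_j)\le\sum_j(g_j-1+p_j)\le g-1+c\le r.\tag{6}$$

The images of the $C_j$ belong to finitely many families, and together they contain all the $P_i$. A member of a family of dimension $\delta$ contains at most $\delta$ of these general points. So the first inequality follows from Lemma 2.1. The second is clear, and the last follows from Lemma 2.2.

For the third, let $\Gamma$ run over the connected components of $f^{-1}(T)$, each completed by adding its legs as smooth points. The graph with vertices the $\Gamma$ and the $Z$, and with edges the legs, is connected. Taking $p_a(Z)=0$ when $Z$ is a point, we get
$$g-1+c=\sum_\Gamma\bigl(p_a(\Gamma)-1\bigr)+\sum_jp_j+\sum_Zp_a(Z).$$
Every $\Gamma$ has at least one component $C_j$, and $p_a(\Gamma)$ is at least the sum of the corresponding $g_j$. This proves (6). Equality therefore holds throughout, which gives (1).

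(2) Since each cluster has one leg, there is only one $\Gamma$. Equality in (6) then shows that there is only one $C_j$, and that $\gamma_j=g_j=g$ and $p_j'=p_j$.

The types of the legs are primitive, so $C_j$ is unramified over the punctures of its image. As $p_j'=p_j$, it maps birationally. The rest of $\mathcal C$ consists of contracted rational trees, each attached at one point. Such a tree carries at most one marking, because $f$ is simple and the $P_i$ are distinct. By stability there are no such trees. The closure in $S$ of the image has the stated class $D$, and $r_g(D)=c+g-1=r$.

Conversely, take a curve counted by $N^g(D)$. By Lemma 2.1 it has at least $\kappa(D)$ punctures. Each puncture contributes at least $1$ to $\sum(D\cdot E_i)=\kappa(D)$, so each has type $v_i$ for some $i$. The $P_i$ are smooth points of the curve, since the tuples lying on such curves and including a singular point have dimension at most $2r-1$. The normalization has a unique orbifold structure for which the map to $T$ extends to a representable map to $\mathcal X$, and this map is simple.

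(3) The map $f$ has no nontrivial automorphisms. Over $T$ it is an immersion by Lemma 2.1, since its image contains $r$ general points. At each leg some $z_i$ vanishes to first order in the orbifold coordinate, so $f$ is an immersion there too.

Forget the untwisted markings. Deformations and obstructions are then given by $H^0$ and $H^1$ of the normal bundle of $f$. Its direct image on the coarse curve is a line bundle whose Euler characteristic is the virtual dimension, which is $r$ by (5). Its degree is thus $r+g-1=2g-2+c>2g-2$, and $H^1=0$.

With the markings restored, the moduli stack is therefore smooth of the expected dimension $2r$ at $f$. By generic smoothness, evaluation at the untwisted markings is étale at $f$. $\square$

### 2.3. Severi degrees as orbifold invariants

**Proposition 2.4.** *In model A, let $d,r\geq1$. If there is a class $D$ on $\mathbb F_n$ with $(D\cdot C)=d$, $(D\cdot E)=b$ and $r_g(D)=r$, then*
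$$\langle x^{\otimes b},P^{\otimes r}\rangle_{g,d}=b!\,N^g(D).$$
*Otherwise the invariant is zero.*

*Proof.* It is enough to show that every $f$ is simple. Let $Z$ be a cluster with $m$ markings. A nonzero effective class has anticanonical degree at least $(n+2)/n>1$. So $\iota(Z)=1$ forces $\beta_Z=0$, and $f(Z)$ is a point.

If $f(Z)\ne o$, then $m=0$ and all $w^i$ are integers. Since $\sum|w|=1$, there is a single leg, of type $v_1$, $v_2$ or $v_3$.

If $f(Z)=o$, then $k^3=0$ and $k^1+k^2+m=1$. Every leg has $w^1,w^2\ge1/n$, and $\sum_w w^i=k^i+m/n$ for $i=1,2$. With $k=\min(k^1,k^2)$ we obtain
$$2k+m\le1\le nk+m.$$
Since $n\ge3$, this gives $k\ge0$. Hence $k=0$, $m=1$ and $k^1=k^2=0$. So there is a single leg, of type $v_4$. $\square$

**Proposition 2.5.** *In model B, let $\beta\neq0$ and $r\ge1$, and put*
$$I=\langle\mathbf 1_{v_1}^{\otimes m_1},\dots,\mathbf 1_{v_l}^{\otimes m_l},P^{\otimes r}\rangle_{g,\beta}.$$

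1. *If $\sum m_i>r-g+1$, then $I=0$.*
2. *If $\sum m_i=r-g+1$, then $I=N^g(\beta)\prod m_i!$ when $m_i=(\beta\cdot E_i)$ for all $i$, and $I=0$ otherwise.*

*Proof.* Each marking contributes more than $1/2$ to $\iota(Z)=1$, so a cluster carries at most one. This proves (1). In case (2) every cluster carries exactly one marking, and it suffices to show that $f$ is simple.

Put $c_i(w)=R_iw^i$. These are nonnegative integers because $S$ is smooth. The function
$$\psi(w)=R|w|=\sum a_ic_i(w)$$
is subadditive because $A$ is ample. If the marking on $Z$ has type $v_j$, the equation $\iota(Z)=1$ reads
$$(A\cdot\beta_Z)+\sum_w\psi(w)=a_j.\tag{7}$$

Write $\beta_Z$ as a sum of boundary curves. By (7), the number of summands plus $\sum_{w,i}c_i(w)$ is at most $a_j$. By (4), the integer
$$R_ik^i(Z)=(E_i\cdot\beta_Z)+\sum_wc_i(w)-\delta_{ij}$$
has absolute value less than $R_i$. Hence all $k^i(Z)$ vanish.

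Lemma 2.2 now gives $\sum w=v_j$, so $\sum\psi(w)\ge\psi(v_j)=a_j$. Comparison with (7) gives $\beta_Z=0$. Then $\sum_wc_i(w)=\delta_{ij}$ for all $i$, so there is exactly one leg, of type $v_j$. $\square$

## 3. Formulas

### 3.1. The recursion for $\mathbb F_n$

We use model A. Let $h=c_1(\mathcal O(1))$. The Chen–Ruan ring of $\mathbb P(1,1,n)$ is $\mathbb Q[x,h]/(xh,\ x^n-h^2)$, and $h^2=P/n$ [BCS]. Index a basis by $\mathbb Z/(n+2)$, setting
$$\phi_1=h,\qquad \phi_{-j}=x^j\quad(0\le j\le n).$$
Then $\phi_2=h^2$ and $\deg\phi_i=\lambda_i/n$. The basis dual to $\{\phi_i\}$ is $\{n\phi_{2-i}\}$.

Suppose $\langle\phi_{i_1},\dots,\phi_{i_s}\rangle_{0,d}\ne0$. Let $e$ be the number of insertions equal to $h$, and let $j$ be the total exponent of $x$ in the others. Comparing the degree of $f^*\mathcal O(1)$ with its ages gives $d=j+an$ for an integer $a$. The dimension constraint is
$$\frac{(n+2)d}{n}-1+s=e+\frac{2j}n .$$
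It determines $d$, and it gives
$$i_1+\dots+i_s\equiv e-j\equiv s-1\pmod{n+2}.$$

Since only one degree contributes to each correlator, we may specialize the Novikov variable. We weight degree $d$ by $n^d$. By the congruence, the small quantum product $\phi_i*\phi_j$ is a multiple of $\phi_{i+j}$. The products $h*h$ and $x*x^j$, for $j<n$, equal their nonzero classical values.

Proposition 2.4 gives $\langle x,P\rangle_{0,1}=N(F)=1$, so $h*x=1$ by the divisor equation. It follows that
$$\phi_i*\phi_j=\phi_{i+j}\qquad\text{for all }i,j.$$
(This ring is a special case of the results of [CCLT].)

For $m=(b,k)\neq0$ and $d=d_i(m)$, define
$$W_i(m)=n^{b+k+d}\,\bigl\langle\phi_i,\ \phi_{2-(i\oplus m)},\ x^{\otimes b},\ \phi_2^{\otimes k}\bigr\rangle_{0,d},$$
which is zero if $d<0$. Given the other insertions, the congruence and the dimension constraint allow only this second insertion and this degree. The small quantum product gives $W_i(1,0)=W_i(0,1)=1$. The unit axiom gives $W_0(m)=0$ for $b+k\ge2$.

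Now let $\star$ be the big quantum product at the point $n\tau$, where $\tau=\sigma x+\theta\phi_2$. By its definition and the divisor equation,
$$\tau\star\phi_i=\sum_{m\ne0}(b+k)\,W_i(m)\frac{\sigma^b\theta^k}{b!\,k!}\,\phi_{i\oplus m},$$
$$h\star\phi_i=\phi_{i+1}+\sum_{m\ne0}d_i(m)\,W_i(m)\frac{\sigma^b\theta^k}{b!\,k!}\,\phi_{i\oplus m}.$$
Comparing coefficients of $\sigma^b\theta^k$ in
$$\tau\star(h\star\phi_i)=h\star(\tau\star\phi_i)$$
gives (1). This determines the $W_i(m)$ by induction on $b+k$, and then on $i=0,1,\dots,n+1$.

Finally, let $D=aC+bF$ with $a\ge1$, and put $r=r_0(D)$ and $m=(b,r-2)$. Then $2\oplus m=0$ and $d_2(m)=an+b$. Proposition 2.4 and $\phi_2=P/n$ give
$$W_2(m)=n^{b+(r-2)+(an+b)}\,n^{-r}\,b!\,N(D).$$
This establishes the following.

**Theorem 3.1.** *For every $n\ge3$, and every class $D=aC+bF$ on $\mathbb F_n$ with $a\ge1$ and $b\geq 0$, the number $N(D)$ is given by (1) and (2).*

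### 3.2. An equation for $\mathbb F_3$

For $n=3$ the auxiliary numbers can be eliminated by hand. Put
$$\Phi(y,s,t)=\frac{s^3}{18}+\sum_D N(D)\,e^{(D\cdot C)y}\,s^{(D\cdot E)}\frac{t^{r_0(D)}}{r_0(D)!},$$
summing over nonzero nef classes. By Proposition 2.4, this is the genus zero potential of $\mathbb P(1,1,3)$ at the point $3yh+sx+tP$. Indeed, (5) forces $r\geq1$ in positive degree, and the only invariant of degree zero on this subspace is $\langle x,x,x\rangle=1/3$. Let $\Psi$ be the derivative of the full potential in the direction $x^2$, restricted to the same subspace.

Write $\operatorname{Hess}$ for the Hessian in $(y,s,t)$, and $\operatorname{cof}$ for the cofactor matrix. For symmetric $3\times3$ matrices, put
$$X\times Y=\operatorname{cof}(X+Y)-\operatorname{cof}X-\operatorname{cof}Y.$$
From $\Phi$ alone we form the matrices
$$M=\operatorname{Hess}\Phi_s,\qquad Q=\operatorname{diag}(3,0,0)\times\operatorname{Hess}\Phi_t+\tfrac13\operatorname{cof}\operatorname{Hess}\Phi_y,$$
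$$Y=\frac{MQM-\frac12\operatorname{tr}(MQ)\,M}{\det M}.$$
With $q=e^y$ we have $\Phi=s^3/18+stq+O(q^3)$. Hence
$$M=\operatorname{diag}(0,\tfrac13,0)+O(q),\qquad \det M=-\tfrac13q^2+O(q^3),\qquad Q=O(q^2),$$
and $Y$ is a power series in $q$.

The nonzero pairings are $(1,P)=1$, $(3h,3h)=3$ and $(x,x^2)=1/3$. So the associativity equations with all four indices in $\{y,s,t\}$ say that
$$Q+M\times 3\operatorname{Hess}\Psi=0.$$
The linear equation $Q+M\times X=0$ has the unique solution $X=Y$. To check this, change basis over an algebraic closure so that $M=I$, and use $I\times X=(\operatorname{tr}X)I-X$. Thus $Y$ is a Hessian, and in particular
$$\partial_yY_{ss}=\partial_sY_{sy}.\tag{8}$$
After multiplication by $(\det M)^2$, this is a polynomial identity of degree at most seven in the derivatives of $\Phi$.

To see that (8) is a complete recursion, change $\Phi$ by $\epsilon(s,t)q^d+O(q^{d+1})$, where $d\ge3$. Then $M$ and $Q$ change by $O(q^d)$, and $\det M$ changes by $O(q^{d+1})$. The entry $Q_{ss}$ changes by $3\epsilon_{ttt}q^d+O(q^{d+1})$. Modulo $q^{d-1}$, therefore, the only entry of $Y$ that changes is $Y_{ss}$, and it changes by $-\frac12\epsilon_{ttt}q^{d-2}$.

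Write $\Phi_d$ for the coefficient of $q^d$ in $\Phi$. We have shown that the coefficient of $q^{d-2}$ in (8) expresses $(d-2)\,\partial_t^3\Phi_d$ in terms of the $\Phi_{d'}$ with $d'<d$. Every nef class with $(D\cdot C)\ge3$ has $r_0(D)\ge3$, so nothing is lost by differentiating.

**Theorem 3.2.** *On $\mathbb F_3$, equation (8) holds. Starting from $N(F)=1$, it expresses each $N(D)$ with $(D\cdot C)\ge3$ in terms of the $N(D')$ with $(D'\cdot C)<(D\cdot C)$.*

For example, the coefficient of $q$ in (8) reads $\bigl(\frac16-\frac12N(C)\bigr)t=-\frac13t$, so that $N(C)=1$.

### 3.3. A formula for every toric surface

We now use model B. Choose a homogeneous rational basis $\phi_1,\dots,\phi_\mu$ of the Chen–Ruan cohomology containing $P$ and the $\mathbf 1_{v_i}$. Let $\tau^j$ be the corresponding coordinates. We call the coordinate of $P$ also $t$, and that of $\mathbf 1_{v_i}$ also $s_i$.

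The genus $g$ potential $\mathcal F_g$ is a formal series in the $\tau^j$ and the Novikov variables $q^\beta$. Let $L$ be an algebraic closure of the fraction field of the ring of such series.

Let $\alpha$ be the grading operator, so that $\alpha\phi_j=\alpha_j\phi_j$ with $\alpha_j=\deg\phi_j$. Let $C_j$ denote big quantum multiplication by $\phi_j$. Let $U$ denote multiplication by the Euler vector $-K_{\mathcal X}+\sum(1-\alpha_j)\tau^j\phi_j$. The dimension constraint and the divisor equation give the usual homogeneity identity
$$\partial U/\partial\tau^j=C_j+[C_j,\alpha].\tag{9}$$

We need two known theorems.

* **Semisimplicity** ([I, Corollary 4.9], with the mirror theorem assumed there proved in [CCIT]). Let a projective toric orbifold be weak Fano, and suppose that its lattice is generated by the $\rho_i$ together with box elements of age at most $1$. Then its big quantum cohomology is generically semisimple. This applies to $\mathcal X$, since the $v_i$ generate $\mathbb Z^2$. So the quantum algebra over $L$ is semisimple.

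* **Reconstruction** [T, Theorem 1]. In characteristic zero, a homogeneous semisimple cohomological field theory with flat unit is given by Givental's formula. Each correlator is a finite sum over graphs, built from rational numbers, the normalized idempotents, their pairings, and the coefficients of a matrix series. That series is the unique solution of a linear recursion depending only on $U$ and $\alpha$. In particular, $\partial_t^3\mathcal F_g$ is algebraic over any subfield of $L$ containing the entries of $U$ and of all the $C_j$.

Put $\vartheta=t\,\partial/\partial t$ and $e=\binom{\mu+1}2+1$.

**Lemma 3.3.** *For each $g$, the series $\mathcal G=t^{4-g}\partial_t^3\mathcal F_g$ satisfies*
$$\Pi(\mathcal G,\vartheta\mathcal G,\dots,\vartheta^e\mathcal G)=0$$
*for some nonzero polynomial $\Pi$ with coefficients in $\mathbb Q$.*

*Proof.* We first recall why $U$ has distinct eigenvalues (see [D]). Let $\varepsilon_1,\dots,\varepsilon_\mu$ be the primitive idempotents, with $U\varepsilon_b=u_b\varepsilon_b$. Each $\varepsilon_a$, regarded as a vector field, defines a derivation $\partial_a$ of $L$.

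Apply $\partial_a$ to the eigenvalue equation and take the component along $\varepsilon_b$. In the basis of idempotents, multiplication operators are diagonal, so the commutator in (9) has zero diagonal. We obtain $\partial_au_b=\delta_{ab}$. Hence the $u_b$ are distinct.

Let $K\subset L$ be the field generated over $\mathbb Q$ by $t$ and the entries of $U$ in the basis $\{\phi_j\}$. Since $U$ is self-adjoint, $K$ has transcendence degree at most $e$.

The vectors $1,U1,\dots,U^{\mu-1}1$ have coordinates in $K$, and they form a basis by the Vandermonde determinant. Each $\phi_j$ is therefore a $K$-linear combination of them, which means that $C_j\in K[U]$. By (9), $K$ is closed under $\vartheta$. By reconstruction, $\mathcal G$ is algebraic over $K$.

It follows that $K(\mathcal G)$ is closed under $\vartheta$ and has transcendence degree at most $e$. Its $e+1$ elements $\mathcal G,\dots,\vartheta^e\mathcal G$ are thus algebraically dependent over $\mathbb Q$. $\square$

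We next extract the Severi degrees. Setting all coordinates other than $t$ and the $s_i$ equal to zero turns $\mathcal G$ into
$$\sum_{\beta,\ m,\ r\ge3}\bigl\langle\mathbf 1_{v_1}^{\otimes m_1},\dots,\mathbf 1_{v_l}^{\otimes m_l},P^{\otimes r}\bigr\rangle_{g,\beta}\ \frac{q^\beta\,t^{\,r-g+1}}{(r-3)!}\prod_i\frac{s_i^{m_i}}{m_i!}.$$
The class $\beta=0$ does not contribute, since a constant map cannot pass through three distinct points.

By Proposition 2.5(1), in every monomial that occurs, the exponent of $t$ is at least the total degree in the $s_i$. The series with this property form a ring. On that ring, discarding the monomials for which the inequality is strict is a ring homomorphism commuting with $\vartheta$. By Proposition 2.5(2), it sends our series to
$$G=\sum_D\nu(D)\,z^D,\qquad z^D=q^D\prod_i(s_it)^{(D\cdot E_i)}.$$
Here $z^Dz^{D'}=z^{D+D'}$ and $\vartheta z^D=\kappa(D)z^D$. So $G$ also satisfies the equation of Lemma 3.3.

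It remains to turn this equation into a recursion, for which we follow Hurwitz [H]. Write $\Pi[G]$ for $\Pi(G,\dots,\vartheta^eG)$. Among the nonzero $\Pi\in\mathbb Q[y_0,\dots,y_e]$ with $\Pi[G]=0$, choose one of least total degree $J$. By minimality, the series
$$S_i=(\partial\Pi/\partial y_i)[G]$$
are not all zero. Let $B$ be the least class, for the order $\prec$, such that $z^B$ occurs in some $S_i$. Put
$$p(X)=\sum_i\bigl([z^B]S_i\bigr)X^i\ne0.$$

Let $D$ be nef with $\kappa(D)>\kappa(B)$. Write $G=G'+G''$, where $G'$ consists of the terms with class $\prec D$. Taylor's formula gives
$$\Pi[G']=-\sum_iS_i\,\vartheta^iG''+(\text{terms at least quadratic in the }\vartheta^iG'').$$
The last terms involve only classes of degree at least $2\kappa(D)>\kappa(D+B)$. So the coefficient of $z^{D+B}$ on the right is $-p(\kappa(D))\,\nu(D)$.

On the left, the constant and linear parts of $\Pi$ contribute nothing to this coefficient. A monomial $y_{i_1}\cdots y_{i_j}$ contributes
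$$\sum_{\substack{D_1+\dots+D_j=D+B\\ D_1,\dots,D_j\prec D}}\kappa(D_1)^{i_1}\cdots\kappa(D_j)^{i_j}\,\nu(D_1)\cdots\nu(D_j).$$
Collecting the monomials of each degree $j$ gives (3). We have arrived at our final result.

**Theorem 3.4.** *Let $S$ be any smooth projective toric surface, and let $g\geq0$. The numbers $N^g(D)$ satisfy a recursion of the form (3), which involves no other enumerative data and determines them from finitely many initial values. The polynomials $p$ and $p_j$ have degree at most $e$ in each variable, where $e$ depends on $S$ but not on $g$.*
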